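# Metric attractors of smooth unimodal maps by counting children

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification of typical orbits of $C^3$ unimodal maps with a quadratic critical point. Decay of geometry is obtained by counting the unimodal pull-backs of intervals around the critical point and integrating the count.

## 1. Introduction

**1.1. Statement of results.** Milnor's problem [11] asks whether Lebesgue typical orbits and topologically generic orbits have the same attractors. For unimodal maps the obstacle is a *wild attractor*, a Cantor set which is not a solenoid and yet attracts a set of positive measure. Wild attractors exist when the critical point has high order [2]. In the quadratic case they are excluded by decay of geometry.

Lyubich [7] treated maps with negative Schwarzian derivative by holomorphic methods; see the introduction of [3] for the history of that argument. Graczyk, Sands and Świątek [3] proved the theorem for $C^3$ maps. They combined their decay theorem [4], which uses pseudo-analytic extensions, with the work of Kozlovski [6] and the induced expansion of Jakobson and Świątek [5]. Shen [13] then gave a purely real proof of decay of geometry, in about twenty pages, for all critical orders in $(1,2]$. His is the simplest proof known to us and the closest to the present one.

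We consider order $2$ only. Our proof rests on one inequality: the logarithm of the hyperbolic derivative along the critical orbit is at least an integral, over intervals containing the critical point, of their number of children. Every symmetric interval has two children, and for a quadratic map this gives exactly bounded geometry. Asymmetric intervals give a larger count on a set of infinite measure, and this forces decay. There is no classification of returns and no complex extension. We also prove the passage from decay of geometry to the classification of orbits. The three results we quote do not depend on the order being $2$.

Several ideas are borrowed. The principle that two children compensate for a critical point of degree two comes from Branner and Hubbard [1] and Yoccoz; see [12]. Children of real intervals and the nest of Section 4 appear in [7]. Our integral is a Crofton formula for the Liouville measure of the hyperbolic plane. The change of coordinate in Section 2 and the use of Mañé's theorem are adapted from [3]. Proving a Markov property and then applying the density theorem is the scheme of [5], [7] and [9]. What we believe to be new is the integrated count of Section 3.

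*Classification of metric dynamics.* Let $I$ be a compact interval. A $C^3$ map $f:I\to I$ is *unimodal* if $f(\partial I)\subset\partial I$ and $f'$ has a single zero $\zeta$, which is interior and at which $f'$ changes sign. The critical point is *$C^3$ nonflat of order $2$* if $f=f(\zeta)\pm\phi^2$ near $\zeta$ for a local $C^3$ diffeomorphism $\phi$ with $\phi(\zeta)=0$. Throughout, $f$ is such a map.

**Theorem 1.** *For Lebesgue almost every $x\in I$, the set $\omega(x)$ is one of the following:*

1. *a nonrepelling periodic orbit;*
2. *a transitive cycle of intervals;*
3. *a Cantor set of solenoid type.*

An orbit of period $p$ is *nonrepelling* if $|Df^p|\le1$ on it. A *transitive cycle of intervals* is an invariant finite union of compact intervals which carries a dense orbit and has $\zeta$ in its interior. A compact neighborhood $J$ of $\zeta$ is a *restrictive interval of period $p$* if $f^p:J\to J$ is unimodal. When there are infinitely many restrictive intervals, the third alternative refers to $\omega(\zeta)$.

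*Decay of geometry.* An open interval $T\ni\zeta$ is *symmetric* if $T=f^{-1}(f(T))$. It is *nice* if in addition the forward orbit of $\partial T$ misses $T$. Its *central domain* is the component containing $\zeta$ of the domain of the first return map to $T$.

**Theorem 2.** *Suppose that $\zeta$ is recurrent and not periodic, and that the periods of the restrictive intervals are bounded. Then there are nice intervals $T_k$ shrinking to $\zeta$ whose central domains $W_k$ satisfy $|W_k|/|T_k|\to0$.*

*Quoted results.* We write $Sg=g'''/g'-\frac32(g''/g')^2$ for the Schwarzian derivative. It obeys $S(g\circ h)=(Sg\circ h)\,h'^2+Sh$ and vanishes for Möbius maps.

**Fact 1** ([6, Theorem A and Lemma 7.4]). *If $\zeta$ is not periodic, there are arbitrarily small nice intervals, and $f(\zeta)$ has a neighborhood $Z$ such that $Sf^n(x)<0$ whenever $n\ge1$, $f^n(x)\in Z$ and $Df^n(x)\ne0$.*

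**Fact 2** ([8, Theorem D]). *Let $K\not\ni\zeta$ be a compact forward invariant set of positive measure. Then there are $n\ge1$ and an interval $J$ with $|J\cap K|>0$ such that $f^n$ maps $J$ into itself without critical points.*

**Fact 3** ([10, Chapters III and IV]). *If there are restrictive intervals of arbitrarily large period, then $\omega(\zeta)$ is a Cantor set, and $\omega(x)=\omega(\zeta)$ whenever $\zeta\in\omega(x)$.*

Fact 3 is a standard consequence of the absence of wandering intervals. We use without comment that preimages of null sets under $f$ are null.

**1.2. Pull-backs and children.** Put $c_n=f^n(\zeta)$. A *pull-back of order $m$* of an open interval $J\subset\operatorname{int}I$ is a component of $f^{-m}(J)$. A nice interval $T$ has the following elementary properties.

**(P)** A pull-back of a subinterval of $T$ which meets $T$ lies in $T$. If two pull-backs of $T$ meet, the one of higher order lies in the other. A pull-back of $T$ containing $\zeta$ is nice.

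**Definition.** Let $J\ni\zeta$ be an open interval, not necessarily symmetric. We call $n\ge1$ a *child time* of $J$ if $c_n\in J$ and $f^{n-1}$ maps a neighborhood of $c_1$ diffeomorphically onto $J$. The pull-back of order $n$ containing $\zeta$ is then a *child* of $J$, denoted by $J[n]$.

A child is symmetric, and $f^n$ maps both components of $J[n]\setminus\{\zeta\}$ diffeomorphically onto the same component of $J\setminus\{c_n\}$.

Suppose $f^m(x)\in J$, and let $J_i$ be the pull-back of order $m-i$ containing $f^i(x)$. Either $f^m:J_0\to J$ is a diffeomorphism, or there is a last $i<m$ with $\zeta\in J_i$. In the second case $l=m-i$ is a child time and $J_i=J[l]$. We call $l$ the *obstruction*. Taking $x=c_1$ gives:

**(O)** If $c_N\in J$, then either $N$ is a child time of $J$, or it has an obstruction $l<N$, which is a child time with $c_{N-l}\in J[l]$.

In particular the *first entry time* $n=\min\{i\ge1:c_i\in J\}$ is a child time. If $J$ is nice, $J[n]$ is its central domain and, by (P), contains all its children.

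## 2. Distortion estimates

The hyperbolic density of $V=(a,b)$ is $\rho_V(y)=\frac1{y-a}+\frac1{b-y}$. It increases when $V$ shrinks. The next lemma is classical.

**Lemma 2.1.** *Let $g:K\to V$ be a diffeomorphism of bounded open intervals with $Sg\le0$, and let $\psi=g^{-1}$. Then $|g'|\,\rho_V\circ g\ge\rho_K$. If $V=(-t,t)$, then*
$$\tfrac14|\psi'(0)|\le|\psi'(\eta)|\le\frac{|\psi'(0)|}{(1-|\eta|/t)^2}\qquad(\eta\in V).\tag{1}$$

*Proof.* The positive function $v=|\psi'|^{-1/2}$ is concave, since $v''=-\frac12vS\psi$. This gives $(1-|\eta|/t)v(0)\le v(\eta)\le2v(0)$, which is (1). For $V=(a,b)$, bound $v$ by its tangent line at $\eta$ and integrate $v^{-2}$. With $v,v'$ evaluated at $\eta$,
$$\frac1{|\psi(b)-\psi(\eta)|}\le\frac{v^2}{b-\eta}+vv',\qquad\frac1{|\psi(\eta)-\psi(a)|}\le\frac{v^2}{\eta-a}-vv'.$$
The sum of these inequalities is the first assertion. ∎

**Proposition 1.** *If $\zeta$ is not periodic, there are a $C^3$ coordinate $u$ near $\zeta$, with $u(\zeta)=0$, and a Möbius map $M$ such that $f=M(u^2)$ near $\zeta$ and $S(u\circ f^n)(x)\le0$ whenever $Df^n(x)\neq0$ and $f^n(x)$ is close enough to $\zeta$, uniformly in $n\geq 0$.*

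*Proof.* Fix a nice interval $Y$ with $f(Y)\subset Z$. We claim that for some constant $C_0$,
$$Sf^n(x)\le C_0\,Df^n(x)^2\quad\text{if } f^n(x)\in Y \text{ and } Df^n(x)\ne0.$$
Write $x_i=f^i(x)$. If $x_{k-1}\in Y$, then $Sf^k(x)<0$ by Fact 1. By the composition law we may therefore assume that $x_0,\dots,x_{n-1}\notin Y$. By (P), the pull-backs $J_i\ni x_i$ of $Y$, $i<n$, are disjoint from $Y$ and from one another. Outside $Y$, $Sf$ is bounded and $\log|Df|$ is Lipschitz. Hence the maps $f^{n-i}:J_i\to Y$ have uniformly bounded distortion, and
$$\frac{Sf^n(x)}{Df^n(x)^2}=\sum_{i<n}\frac{Sf(x_i)}{Df^{n-i}(x_i)^2}\le\mathrm{const}\sum_{i<n}|J_i|^2\le C_0 .$$

Now put $u=\phi/\sqrt{1+b\phi^2}$ with $b>0$. Then $f=f(\zeta)\pm u^2/(1-bu^2)$ and $Su(\zeta)=S\phi(\zeta)-3b\,\phi'(\zeta)^2$. For large $b$ we have $Su\le-C_0$ near $\zeta$, and the composition law finishes the proof. ∎

When $\zeta$ is not periodic, we fix a small nice interval $U\not\ni c_1$ on which Proposition 1 applies. *Points, lengths and derivatives in $U$ are measured in the coordinate $u$.* Thus $\zeta=0$ and $U=U_r$, where $U_t=(-t,t)$. We take $r$ so small that
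$$y^2\le|f(y)-c_1|\le2y^2\qquad(|y|\le r).\tag{2}$$
Lemma 2.1 applies to every diffeomorphic branch of an iterate of $f$ with range in $U$. The letter $C$ denotes positive constants depending only on $f$ and $U$.

**Lemma 2.2.** *Let $f^m$, $m\ge1$, map an interval $K\subset U$ diffeomorphically onto $V\subset U$, and let $y\in K$. Then $|Df^m(y)|\rho_V(f^m(y))\ge\rho_K(y)$. If $K$ lies in $(0,B)$ or in $(-B,0)$, then also*
$$|Df^m(y)|\,\rho_V(f^m(y))\ge\frac{2B^2}{|y|(B^2-y^2)}.\tag{3}$$

*Proof.* On $K$ we have $f^m(y)=G(y^2)$ with $G=u\circ f^{m-1}\circ M$ and $SG\le0$. Lemma 2.1 applied to $f^m$ gives the first bound. Applied to $G$, it gives the lower bound $2|y|\rho_{(0,B^2)}(y^2)$, which is (3). ∎

## 3. Counting children

In this section and the next, $f$ satisfies the hypotheses of Theorem 2.

**Lemma 3.1.** *If $r$ is small, no interval $U_y$ with $0<y\le r$ is mapped into itself by an iterate of $f$.*

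*Proof.* Suppose $f^n(U_y)\subset U_y$. The open set $O=\bigcup_{j\ge0}f^{-j}(U_y)$ satisfies $f^{-1}(O)=O$. Let $K$ be its component containing $0$, and let $p\geq1$ be least with $f^p(K)\subset K$. The sets $f^i(K)$, $0<i<p$, lie in other components, and $f^p(\partial K)\subset\partial K$. So $\overline K$ is restrictive, and $p$ is bounded independently of $y$.

The map $f^p$ has a fixed point in $K$, since otherwise $(c_{jp})_j$ would be strictly monotone and $0$ would not be recurrent. The orbit of this fixed point meets $U_y$. If this happened for arbitrarily small $y$, then $0$ would be periodic. ∎

Fix such an $r$. For a child $J[l]=U_w$ of an interval $J\subset U$ we then have
$$|f^l(y)|>|y|\qquad\text{if }|c_l|\le|y|<w.\tag{4}$$
Indeed, if $|y|>|c_l|$, failure of (4) gives $f^l(U_{|y|})\subset U_{|y|}$. For $|y|=|c_l|$ the weak inequality follows by continuity, and equality would make the critical orbit finite. By (4), *the children of $U_\beta$ lie in $U_\beta$*: if $w>\beta$, take $y=\beta$.

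**Lemma 3.2.** *Let $\beta\le r$. If $c_i,c_N\in U_\beta$ with $1\le i<N$ and $|c_N|<|c_i|$, then $U_\beta$ has at least two child times in $[1,N]$. In particular, by recurrence, every $U_\beta$ has at least two child times.*

*Proof.* Suppose the first entry time $n$ is the only child time in $[1,N]$. If $n<m\le N$ and $c_m\in U_\beta$, then (O) gives $c_{m-n}\in U_\beta[n]\subset U_\beta$. Hence the visits to $U_\beta$ up to time $N$ are $c_n,c_{2n},\dots,c_N$, and all but possibly the last lie in $U_\beta[n]$. Their absolute values increase by (4), a contradiction. ∎

For $0<\alpha<\beta<r$ put $J^+=(-\alpha,\beta)$ and $J^-=(-\beta,\alpha)$, so that $J^+\cup J^-=U_\beta$ and $J^+\cap J^-=U_\alpha$. Give each time $i\geq1$ the weight
$$q_i(\alpha,\beta)=\begin{cases}2&\text{if $i$ is a child time of }U_\beta,\\1&\text{if it is not, but is a child time of $J^+$ or $J^-$},\\0&\text{otherwise.}\end{cases}$$
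Lemma 3.2 gives $\sum_iq_i\ge4$. The next lemma is the source of decay.

**Lemma 3.3.** *Let $n$ be the first entry time to $U_\beta$. If $c_n\notin U_\alpha$, then $\sum_iq_i(\alpha,\beta)\ge5$.*

*Proof.* Otherwise $U_\beta$ has exactly two child times $n,n'$, and every child time of $J^+$ or $J^-$ is one of them. The interval $U_\alpha$ has at least two child times, and $n$ is not among them. So it has a child time $N\notin\{n,n'\}$.

By (O), $N$ has an obstruction $l^+$ for $J^+$ and an obstruction $l^-$ for $J^-$. Each $l^\pm$ is a child time of $U_\beta$ with $c_{N-l^\pm}\in U_\beta[l^\pm]$, and is therefore the obstruction of $N$ for $U_\beta$. So $l^+=l^-=:l$, and $c_l\in J^+\cap J^-=U_\alpha$.

Now $f^l$ maps the segment from $0$ to $c_{N-l}$ monotonically onto the segment from $c_l$ to $c_N$, which lies in $U_\alpha$. Thus the pull-back of $U_\alpha$ of order $l$ containing $c_{N-l}$ contains $0$. This is impossible, because $N$ is a child time of $U_\alpha$. ∎

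*Integrating the count.* On the triangle $0<\alpha<\beta<r$ consider the measure
$$d\mu=\frac{d\alpha\,d\beta}{(\alpha+\beta)^2}.\qquad\text{It satisfies}\quad 2\mu\{\beta>t\}=\log\frac rt.\tag{5}$$
When $c_i\in U$, let $V_i$ be the largest open interval with $c_i\in V_i\subset U$ onto which $f^{i-1}$ maps a neighborhood of $c_1$ diffeomorphically. Thus $i$ is a child time of an interval $J\subset U$ containing $0$ exactly when $c_i\in J\subset V_i$. Set
$$\Lambda_i=|Df^{i-1}(c_1)|\,\rho_{V_i}(c_i).$$

**Lemma 3.4.** *If $i<j$ are consecutive times at which the critical orbit is in $U$, then $\log(\Lambda_j/\Lambda_i)\ge\int q_i\,d\mu$.*

*Proof.* By symmetry assume $y=c_i>0$, and write $V_i=(-d,B)$. The map $f^{j-i}$ sends an interval $K\ni y$ diffeomorphically onto $V_j$. We have $K\subset U$ by (P), hence $K\subset V_i$ by maximality. Also $0\notin K$.

If $d\le0$, then $q_i=0$, and the first bound of Lemma 2.2 suffices. If $d>0$, then (3) gives
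$$\frac{\Lambda_j}{\Lambda_i}\ge\frac{2B^2}{y(B^2-y^2)\,\rho_{V_i}(y)}=\frac{B(y+d)}{y(B+d)}\cdot\frac{2B}{B+y}=e^{H(d)+H(y)},$$
where
$$H(s)=\log\frac{B(y+s)}{y(B+s)}=\int_y^B\!\!\int_0^s\frac{da\,db}{(a+b)^2}.$$
The rectangle $(0,d]\times(y,B]$ parametrizes the intervals $(-a,b)$ which have $i$ as a child time. The kernel is symmetric in $a$ and $b$. So $H(d)=\int\nu\,d\mu$, where $\nu(\alpha,\beta)$ is the number of intervals among $J^+,J^-$ which have $i$ as a child time.

We have $\nu\ge q_i$ unless $i$ is a child time of $U_\beta$ and $\alpha\le y$. In that case $q_i-\nu=1$ and $(\alpha,\beta)\in(0,y]\times(y,B]$. This last rectangle has measure $H(y)$. ∎

Put $F_N=\sum_{i<N}q_i$ and $X_N=\mu\{F_N\ge5\}$.

**Proposition 2.** *The sequence $X_N$ tends to infinity. If $N$ is a child time of $U_t$, $t\le r$, and there is $1\le i<N$ with $c_i\in U_t$ and $|c_i|>|c_N|$, then*
$$|Df^{N-1}(c_1)|\ge\frac{e^{X_N}}{Ct}\Big(1-\frac{|c_N|}t\Big).$$

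*Proof.* Let $c_j$ be closer to $0$ than all earlier visits to $U$, and put $d=|c_j|$. Lemma 3.3 applies whenever $\alpha<d<\beta$. There are arbitrarily small such $d$, and the rectangles $(d/2,d)\times(d,2d)$ all have the same positive measure. Infinitely many of them are disjoint, so $\mu\{\sum_iq_i\ge5\}=\infty$. Hence $X_N\to\infty$.

Let $R\in[t,r]$ be maximal with $U_R\subset V_N$. For $\beta>t$, Lemma 3.2 provides two child times of $U_\beta$ in $[1,N]$. If $\beta>R$, neither equals $N$. Therefore
$$F_N\ge2\cdot\mathbf 1_{\{\beta>t\}}+2\cdot\mathbf 1_{\{\beta>R\}}+\mathbf 1_{\{F_N\ge5\}}.$$
Summing Lemma 3.4 over the visits before $N$ and using (5), we get $\Lambda_N\ge e^{X_N}/(CtR)$. Finally,
$$\rho_{V_N}(c_N)\le\frac2{R-|c_N|}\le\frac{2}{R(1-|c_N|/t)}.\qquad∎$$

## 4. Decay of geometry

*The nest.* Let $T\subset U$ be nice, with first entry time $n$ and central domain $W=T[n]$. Put $g=f^n|_W$. By (P), points of $W$ first return to $T$ at time $n$.

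There is a least $j\ge1$ with $c_{jn}\notin W$, since otherwise $n$ would be the only child time of $T$. Define $T'=g^{-j}(T)\subset W$. For $i<j$ the set $g^{-i}(T)$ contains $g(0)$. Inductively, $T'$ is therefore an interval, namely the pull-back of $T$ of order $jn$ containing $0$. It is nice, $c_n\notin T'$, and $g^{-1}(T')\subset T'$.

**Lemma 4.1.** *The first entry time $N$ to $T'$ satisfies $N>n$ and $|c_N|<|c_n|$. It is a child time of $T$, and $T[N]\subset T'$.*

*Proof.* The first assertion holds because $c_n\in T\setminus T'$. The visits to $T$ up to time $jn$ occur at $n,2n,\dots,jn$, and only $n$ is a child time among these. So every other child time $l$ of $T$ exceeds $jn$, and $T[l]\subset T'$ by (P).

If $N$ had an obstruction $l$ for $T$, then $c_{N-l}\in T'$. For $l\ne n$ this follows from $T[l]\subset T'$, and for $l=n$ from $g^{-1}(T')\subset T'$. Either way the choice of $N$ is contradicted. ∎

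Let $T_0=U$ and $T_{k+1}=T_k'$. Write $n_k$ for the first entry time to $T_k$, and put
$$T_k=U_{t_k},\qquad W_k=T_k[n_k]=U_{w_k},\qquad\lambda_k=\frac{w_k}{t_k},\qquad\theta_k=\frac{t_{k+1}}{t_k}\le\lambda_k .$$
Since $n_k\to\infty$ and $0$ is recurrent, $t_k\to0$.

By Lemma 4.1, $f^{n_{k+1}-1}$ has an inverse branch $\psi_k$ on $T_k$ which sends $c_{n_{k+1}}\in T_{k+1}$ to $c_1$. Put $D_k=|\psi_k'(0)|$, and write $T_k[n_{k+1}]=U_{s_k}$, so that $s_k\le t_{k+1}$. The set $f(W_{k+1})$ lies in $\psi_k(T_{k+1})$. The set $f(U_{s_k})$ contains the $\psi_k$-image of a component of $T_k\setminus\{c_{n_{k+1}}\}$. Hence (1) and (2) give
$$w_{k+1}^2\le\frac{2t_{k+1}D_k}{(1-\theta_k)^2},\qquad s_k^2\ge\frac{(1-\theta_k)t_kD_k}8,\qquad D_k\le\frac4{|Df^{n_{k+1}-1}(c_1)|}.\tag{6}$$

*A priori bounds.* We need only a weak form, which follows from Lemma 2.2.

**Lemma 4.2.** *The sequence $\theta_k$ does not tend to $1$.*

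*Proof.* Put $y=c_{n_{k+1}}$, $L_k=|Df^{n_{k+1}-1}(c_1)|\rho_{T_k}(y)$ and $\Delta_k=t_k^2-t_{k+1}^2$. The map $f^{n_{k+2}-n_{k+1}}$ sends an interval around $y$ diffeomorphically onto $T_{k+1}$, and that interval lies in $T_{k+1}$ by (P). Since $t_{k+2}\le|y|<t_{k+1}$, Lemma 2.2 yields
$$\frac{L_{k+1}}{L_k}\ge\frac{\rho_{T_{k+1}}(y)}{\rho_{T_k}(y)}=\theta_k\Big(1+\frac{\Delta_k}{t_{k+1}^2-y^2}\Big)\ge\theta_k\Big(1+\frac{\Delta_k}{\Delta_{k+1}}\Big)\ge2\theta_k\sqrt{\frac{\Delta_k}{\Delta_{k+1}}}.$$
The product telescopes, and $\Delta_k\le t_k^2$, so $L_k\ge2^k/C$. Since $\rho_{T_k}(y)\le 2/(t_k(1-\theta_k))$, it follows from (6) that
$$t_{k+2}^2\le w_{k+1}^2\le C\,2^{-k}(1-\theta_k)^{-3}.$$
If $\theta_k\to1$, then $t_k^{-1}$ grows subexponentially, and this inequality gives $\sum(1-\theta_k)<\infty$. But then $t_k$ does not tend to $0$. ∎

*Proof of Theorem 2.* Let $\varepsilon_k=\exp(-X_{n_{k+1}}/2)$, which tends to $0$. By Lemma 4.1, Proposition 2 applies to $T_k$ with $N=n_{k+1}$. Together with (6) it gives two bounds,
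$$D_k\le\frac{C\varepsilon_k^2\,t_k}{1-\theta_k}\qquad\text{and}\qquad D_k\le\frac{8t_{k+1}^2}{(1-\theta_k)t_k}.$$
Their geometric mean is $D_k\le C\varepsilon_kt_{k+1}/(1-\theta_k)$. The first inequality of (6) now gives
$$\lambda_{k+1}^2\le\frac{C\varepsilon_k}{(1-\theta_k)^3}.\tag{7}$$
By Lemma 4.2 there is $\delta\in(0,\frac12)$ such that $\theta_k\le1-\delta$ for arbitrarily large $k$. For large $k$, this inequality and (7) imply $\theta_{k+1}\le\lambda_{k+1}\le\frac12$. So it holds for all large $k$, and (7) shows that $\lambda_k\to0$. ∎

## 5. Attractors

*Dynamics away from the critical point.* Let $\Omega=\{x:\zeta\in\omega(x)\}$. The following deduction from Fact 2 is the one made in [3].

**Lemma 5.1.** *For almost every $x\notin\Omega$, the set $\omega(x)$ is a nonrepelling periodic orbit.*

*Proof.* Suppose not. Then for some $\varepsilon>0$, the exceptional points whose orbits stay at distance at least $\varepsilon$ from $\zeta$ form a forward invariant set $A$ of positive measure. The support $K$ of Lebesgue measure restricted to $A$ is forward invariant, because $f$ is a local diffeomorphism near $K$. Take $J$ and $n$ from Fact 2. The interior of $J$ meets $K$, so $|J\cap A|>0$.

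On the other hand, $f^{2n}$ is increasing on $J$, so every orbit starting in $J$ converges to a periodic orbit. It can converge to a repelling one only by landing on it, and only countably many points do so. ∎

*Attractors containing the critical point.* Assume that $\zeta$ is not periodic. Consider a nice interval $T=U_t\subset U$ with a marked symmetric subinterval $W\subset U_{t/2}$. We call $m\ge0$ a *Markov time* of $x\in U$ for $T$ if $f^m(x)\in W$ and $f^m$ maps a neighborhood of $x$ diffeomorphically onto $T$. By (P), if $m$ is a Markov time of $x$ and $l$ is one of $f^m(x)$, then $m+l$ is one of $x$.

**Proposition 3.** *Under the hypotheses of Theorem 2, mark $W_k$ in $T_k$. For large $k$, almost every point of $T_k\cap\Omega$ has infinitely many Markov times for $T_k$.*

*Proof.* We consider only $k$ so large that $\lambda_i\le\frac12$ for all $i\ge k$. All children of $T_k$ lie in $W_k$, so *the first time $m\ge0$ at which an orbit is in $W_k$ is a Markov time*: it can have no obstruction.

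Let $B_k$ be the set of points of $W_k\cap\Omega$ with no positive Markov time for $T_k$. If $x\in\Omega$ has a last Markov time $m$, then $f^m(x)\in B_k$. It is therefore enough to prove that $|B_k|=0$.

Abbreviate $T=T_k$, $W=W_k$, $T'=T_{k+1}$, $W'=W_{k+1}$ and $N=n_{k+1}$. Then
$$W'=T'[N]\subset W[N]\subset T[N]\subset T'.$$
Put $E=T[N]\setminus W[N]$, so that $f^N(E)\subset T\setminus W$. By (1) and (2), the radius of $W[N]$ is at most $\sqrt{8w_kD_k}$. By (6), the radius of $T[N]$ is at least $\sqrt{t_kD_k/16}$. Hence
$$|E|/|W'|\ge(128\lambda_k)^{-1/2}-1.\tag{8}$$

Let $\mathcal F$ be the family of diffeomorphic inverse branches $\varphi$ of the iterates $f^m$, $m\ge0$, which are defined on $T'$ and satisfy $\varphi(T')\cap B_k\ne\emptyset$. Their images lie in $W$ by (P).

*The sets $\varphi(E)$, $\varphi\in\mathcal F$, are pairwise disjoint.* Distinct branches of the same order have disjoint images. So suppose $\xi\in\varphi(E)\cap\tilde\varphi(E)$, where the orders satisfy $m<\tilde m$, and put $y=f^m(\xi)\in E$.

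For $0<i<N$, the pull-back of $T$ of order $N-i$ containing $f^i(y)$ contains $c_i\notin T'$ and omits $0\in T'$. By (P) it is disjoint from $T'$. Also $f^N(y)\notin W$. Since $f^{\tilde m-m}(y)\in T'\subset W$, there is a first $l>N$ with $f^l(y)\in W$, and $m+l\le\tilde m$.

The time $l-N$ is a Markov time of $f^N(y)$, so $f^{l-N}$ maps an interval $K\ni f^N(y)$ diffeomorphically onto $T$. We have $K\subset T$, $0\notin K$ and $K\not\subset W$. By (P), $K$ is disjoint from $W$, and in particular $c_N\notin K$. Thus $K$ lifts diffeomorphically under $f^N$ to a neighborhood of $y$ in $T[N]\subset T'$, and then by $\varphi$ to a neighborhood of $\xi$. So $m+l$ is a positive Markov time of $\xi$ for $T$.

The interval $f^{m+l}(\tilde\varphi(T'))$ is a pull-back of $T'\subset W$ which meets $W$, so it lies in $W$. Therefore $m+l$ is a Markov time of every point of $\tilde\varphi(T')$. This contradicts $\tilde\varphi\in\mathcal F$ and proves the disjointness.

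For measurable $A\subset W'$, (1) gives $|\varphi(A)|\le16|A|\,|\varphi(E)|/|E|$. Summing,
$$\sum_{\varphi\in\mathcal F}|\varphi(A)|\le16\,\frac{|A|\,|W|}{|E|}.\tag{9}$$
Take $A=W'$. By the Borel–Cantelli lemma, almost every point of $B_k$ has only finitely many Markov times for $T'$. It has at least one, so it belongs to $\varphi(B_{k+1})$ for some $\varphi\in\mathcal F$. Now (9) with $A=B_{k+1}$, together with (8) and Theorem 2, gives for all large $k$
$$\frac{|B_k|}{|W_k|}\le16\,\frac{|W'|}{|E|}\cdot\frac{|B_{k+1}|}{|W_{k+1}|}\le\frac12\cdot\frac{|B_{k+1}|}{|W_{k+1}|}.$$
These ratios never exceed $1$, so they vanish for all large $k$. ∎

**Lemma 5.2.** *For almost every $x\in T$ with infinitely many Markov times for $T$, the set $\omega(x)$ is a transitive cycle of intervals.*

*Proof.* Let $m_1<m_2<\cdots$ be the Markov times of $x$, with inverse branches $\varphi_j:T\to T$. By (3) with $B=t$, the passage from $y=f^{m_j}(x)$ to $f^{m_{j+1}}(x)$ expands the metric $\rho_T$ by at least $t/|y|\ge2$. Hence $\varphi_j'(0)\to0$ by (1).

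Let $\Gamma\subset T$ be a compact nondegenerate interval, and choose $s<t$ with $\Gamma\cup W\subset U_s$. By (1), the intervals $\varphi_j(U_s)$ shrink to $x$, and $\varphi_j(\Gamma)$ occupies a proportion of them which is bounded below. So $x$ is not a density point of the set of points whose orbits avoid $\Gamma$. Applying the Lebesgue density theorem to a countable basis of such $\Gamma$, we find that $\omega(x)\supset T$ for almost every $x$ under consideration.

For such $x$, the set $\omega(x)$ is the closure of $\bigcup_{i\ge0}f^i(T)$, and the orbit of $x$ is dense in it. Choose $p\ge1$ with $f^p(T)\cap T\ne\emptyset$. Each of the $p$ sets $\bigcup_{j\geq0}f^{jp+i}(T)$, $0\le i<p$, is an interval. So $\omega(x)$ is a finite union of compact intervals, with $\zeta$ in its interior. ∎

*Proof of Theorem 1.* By Lemma 5.1 we need only consider $x\in\Omega$. If $\zeta$ is periodic, its orbit is super-attracting and equals $\omega(x)$. If there are restrictive intervals of arbitrarily large period, Fact 3 gives the third alternative.

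In the remaining cases there is a marked nice interval $T$ such that almost every point of $T\cap\Omega$ has infinitely many Markov times. If $\zeta$ is recurrent, this is Proposition 3. If it is not, choose $T=U_t$ containing no $c_i$ with $i\ge1$, and mark $U_{t/2}$. Then $T$ has no children, so every visit to $U_{t/2}$ is a Markov time.

Every point of $\Omega$ eventually enters $T$. By Lemma 5.2, $\omega(x)$ is a transitive cycle of intervals for almost every $x\in\Omega$. ∎
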